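# A short proof of global existence for nonlocal advection–diffusion systems under the interaction cycle condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCusker, Meyer and Rajendran proved that a nonlocal advection–diffusion system on $\mathbb R^d$ with kernels $\nabla K_{ij}\in L^{q_{ij}}$ has global solutions if the geometric mean of the $q_{ij}$ along every interaction cycle is at least $d$. We give a short, self-contained proof that estimates the drifts instead of an energy. One application of Duhamel's formula bounds each drift by powers of the others, and the cycle condition closes these inequalities directly. The proof gives a bound that is uniform in time, applies to data of either sign, and needs no adjustment of the Lebesgue exponents of the data.

## 1. The theorem and its background

Fix $d,N\ge1$ and $D_1,\dots,D_N>0$. Write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^d)$ and $r'$ for the conjugate exponent. Consider the system

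$$
\partial_tu_i=D_i\Delta u_i-\nabla\cdot(u_i\,b_i[u]),\qquad b_i[u]=\sum_{j=1}^Nk_{ij}*u_j,\qquad u(0)=u_0, \tag{1}
$$

where $k_{ij}=\nabla K_{ij}$. Throughout we assume that, for all $i,j$,

$$
k_{ij}\in L^{q_{ij}}(\mathbb R^d;\mathbb R^d),\qquad 1<q_{ij}<\infty,\qquad \max\{2,q_{ij}'\}\le p_j<\infty. \tag{2}
$$

Let $X=\prod_i(L^1\cap L^{p_i})$, with norm $\|u\|_X=\sum_i(\|u_i\|_1+\|u_i\|_{p_i})$, and let $S_i(t)=e^{tD_i\Delta}$. A *mild solution* on $[0,T]$ is a function $u\in C([0,T];X)$ with $u(0)=u_0$ and

$$
u_i(t)=S_i(t-s)u_i(s)-\int_s^t\nabla\cdot S_i(t-\sigma)\big(u_i\,b_i[u]\big)(\sigma)\,d\sigma \tag{3}
$$

for $0\le s\le t\le T$. By the semigroup property it suffices to require this for $s=0$, and solutions on adjacent intervals can be concatenated.

Write $i\to j$ if $k_{ij}\ne0$. An *interaction cycle* is a closed path $i_1\to\cdots\to i_n\to i_1$ with $n\ge1$ and $i_1,\dots,i_n$ distinct. The *cycle condition* is

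$$
\big(q_{i_1i_2}\cdots q_{i_ni_1}\big)^{1/n}\ge d\quad\text{for every interaction cycle.} \tag{C}
$$

**Theorem.** *Assume (2) and (C). For every $u_0\in X$, system (1) has a unique mild solution on every interval $[0,T]$, and*

$$
\sup_{t\ge0}\|u(t)\|_X<\infty .
$$

Section 2 contains the whole proof. Section 3 shows that the solution is also classical and preserves mass and nonnegativity.

### Previous results

For $N=1$, Karch and Suzuki [8] proved global existence for nonnegative data when $q_{11}>d$. They also proved finite-time blow-up for certain kernels with $|\nabla K(x)|\sim|x|^{-1}$ near the origin. For systems, global results are known for smooth kernels [6], under smallness assumptions [4], and under symmetry or positivity assumptions on the matrix of kernels [3, 7].

The cycle condition, and global existence under it, are due to McCusker, Meyer and Rajendran [10, Theorem 3.11, "Global existence"]. Their theorem assumes (2) and (C). It asserts that the solution continues to every time $T$ once the exponents $p_i$ have been refined to satisfy

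$$
\frac{d(p_i-1)+2}{d(p_j-1)+2}\le\frac{q_{ij}}d\qquad\text{whenever }i\to j. \tag{4}
$$

Theirs is the only earlier proof I know. After the local theory, it has four stages:

1. Mild solutions are shown to be classical by a bootstrap in Bessel potential spaces, using multilinear complex interpolation.
2. Nonnegativity is deduced from a cited maximum principle and an approximation argument. This gives control of the $L^1$ norms.
3. A coupled energy $\sum_i\|u_i\|_{p_i}^{p_i}/(2p_i-2)$ is estimated with a Nash-type inequality, treating equality in (4) separately.
4. Exponents satisfying (4) are constructed from (C) by a shortest-path argument.

The resulting estimate [10, Proposition 7.4] is for nonnegative data and allows the energy to grow linearly in time.

### What is new

The main contribution is the proof. It needs no regularity theory, maximum principle, Nash or Sobolev inequality, coupled energy, or choice of exponents. Equality in (C) is not a separate case. The only tools are the contraction principle, Hölder's and Young's inequalities, and calculus. No result from the references is used.

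The statement is also stronger than [10, Theorem 3.11]. Condition (4) is dropped, and the bound is uniform in time. The argument covers sign-changing data. The separate small-data results of [10, §8] are not considered here.

The ingredients have precedents. The local theory is the standard one, as in [8, 10]. Lemma 1 is the classical Kato-type $L^1$ contraction. Bounds on a density in terms of its mass and the supremum of its drift, like Lemma 2, are known for linear equations; see [2, 11] for one dimension. Cutting a kernel at a large height is used in the critical case of [10, Proposition 7.4]. Step 4 is a cycle argument of the kind found in small-gain theorems in control theory [5].

## 2. Proof of the theorem

Young's inequality for convolution with the Gaussian gives a constant $c\ge1$, depending only on $d$ and the $D_i$, such that for $t>0$ and $1\le r<\infty$,

$$
\|S_i(t)f\|_r\le\|f\|_r,\qquad
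\|S_i(t)f\|_r\le c\,t^{-\frac d{2r'}}\|f\|_1,\qquad
\|\nabla\cdot S_i(t)f\|_r\le c\,t^{-\frac12}\|f\|_r. \tag{5}
$$

We have $\|w_j\|_r\le\|w\|_X$ for $1\le r\le p_j$. Hence Hölder's inequality and (2) give

$$
\|b_i[w]\|_\infty\le\sum_j\|k_{ij}\|_{q_{ij}}\|w_j\|_{q_{ij}'}\le C\|w\|_X. \tag{6}
$$

### Step 1. Reduction to an a priori bound

In $E=C([0,\tau];X)$, equation (3) reads $u=Su_0-B(u,u)$, where $(Su_0)_i(t)=S_i(t)u_{0i}$ and

$$
B(u,w)_i(t)=\int_0^t\nabla\cdot S_i(\sigma)\big(u_i\,b_i[w]\big)(t-\sigma)\,d\sigma .
$$

By (5), (6) and dominated convergence, $B$ maps $E\times E$ to $E$, and

$$
\|B(u,w)\|_E\le C_0\sqrt\tau\,\|u\|_E\|w\|_E
$$

with $C_0$ independent of $\tau$. Suppose that $\|u_0\|_X\le\rho$ and $8C_0\rho\sqrt\tau\le1$. Then $u\mapsto Su_0-B(u,u)$ maps the closed ball of radius $2\rho$ in $E$ to itself, with Lipschitz constant at most $1/2$. So a solution exists for a time depending only on $\rho$.

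Two solutions on $[0,T]$ with the same data coincide: choose $\rho$ bounding both, and apply the contraction on successive intervals. By restarting, a solution whose $X$-norm stays bounded continues for all time.

It therefore suffices to bound a mild solution $u$ on $[0,T]$ independently of $T$. Fix such a solution and put

$$
M=\|u_0\|_X,\qquad \beta_i=1+\sup_{0\le t\le T}\|b_i[u(t)]\|_\infty .
$$

Each $\beta_i$ is finite by (6).

### Step 2. The $L^1$ norms do not increase

**Lemma 1.** *For $0\le t\le T$, we have $\|u_i(t)\|_1\le\|u_{0i}\|_1$.*

*Proof.* Write $v=u_i$ and $b=b_i[u]$, and set $v_\varepsilon=S_i(\varepsilon)v$ and $f_\varepsilon=S_i(\varepsilon)(bv)$. Since $p_i\ge2$, we have $v_\varepsilon\to v$ and $f_\varepsilon\to bv$ in $C([0,T];L^1\cap L^2)$ as $\varepsilon\to0$. Both $v_\varepsilon$ and $f_\varepsilon$ are continuous in time with values in $H^n$ for every $n$. Applying $S_i(\varepsilon)$ to (3) therefore gives $v_\varepsilon\in C^1([0,T];L^2)$ and

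$$
\partial_tv_\varepsilon=\nabla\cdot(D_i\nabla v_\varepsilon-f_\varepsilon).
$$

For $\delta>0$ let $\phi(z)=\sqrt{z^2+\delta^2}-\delta$. Then $\phi'(0)=0$ and $\phi''(z)=\delta^2(z^2+\delta^2)^{-3/2}$, so

$$
0\le\phi''\le1/\delta,\qquad z^2\phi''(z)\le\min\{\delta,|z|\}.
$$

Test the equation with $\phi'(v_\varepsilon)\in H^1$, complete the square, and use $|f_\varepsilon|^2\le2\beta_i^2v_\varepsilon^2+2|f_\varepsilon-bv_\varepsilon|^2$:

$$
\begin{aligned}
\frac d{dt}\int\phi(v_\varepsilon)
&=\int\phi''(v_\varepsilon)\big(f_\varepsilon\cdot\nabla v_\varepsilon-D_i|\nabla v_\varepsilon|^2\big)
\le\frac1{4D_i}\int\phi''(v_\varepsilon)|f_\varepsilon|^2\\
&\le\frac{\beta_i^2}{2D_i}\int\min\{\delta,|v_\varepsilon|\}+\frac{\|f_\varepsilon-bv_\varepsilon\|_2^2}{2D_i\delta}.
\end{aligned}
$$

Integrate in time and let $\varepsilon\to0$. The last term tends to zero. Both $\phi$ and $z\mapsto\min\{\delta,|z|\}$ are $1$-Lipschitz, so

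$$
\int\phi(v(t))\le\int\phi(v(0))+\frac{\beta_i^2}{2D_i}\int_0^t\!\!\int\min\{\delta,|v|\}.
$$

Every integrand here lies between $0$ and $|v|$. Let $\delta\to0$ and use dominated convergence. ∎

### Step 3. Each density is controlled by its own drift

The idea is to run Duhamel's formula only over a time of order $\beta_i^{-2}$, during which the drift is a small perturbation of diffusion.

**Lemma 2.** *Let $A=2c(4c)^dM$. For $1\le r\le p_i$ and $0\le t\le T$,*

$$
\|u_i(t)\|_r\le A\,\beta_i^{\,d/r'}.
$$

*Proof.* Let $m=\sup_{0\le t\le T}\|u_i(t)\|_r$, which is finite, and let $h=(4c\beta_i)^{-2}$. Use (3) with $s=\max\{0,t-h\}$. By (5), the integral term has $L^r$ norm at most

$$
c\beta_im\int_0^h\sigma^{-1/2}\,d\sigma=\frac m2 .
$$

If $t\le h$, the first term has norm at most $\|u_{0i}\|_r\le M$. If $t>h$, then by (5) and Lemma 1 it has norm at most

$$
c\,h^{-\frac d{2r'}}M=c(4c\beta_i)^{d/r'}M .
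$$

Both bounds are at most $\frac12A\beta_i^{d/r'}$. Taking the supremum over $t$ gives $m\le\frac12A\beta_i^{d/r'}+\frac12m$. ∎

### Step 4. The cycle condition bounds the drifts

Let $k_{ij}^L=k_{ij}\mathbf 1_{\{|k_{ij}|>L\}}$. By dominated convergence we can fix $L>0$, independent of $T$, such that

$$
A\sum_{i,j}\|k_{ij}^L\|_{q_{ij}}\le\tfrac12 .
$$

Since $|k_{ij}-k_{ij}^L|\le L$, Hölder's inequality gives

$$
\|b_i[u(t)]\|_\infty\le L\sum_j\|u_j(t)\|_1+\sum_{j:\,i\to j}\|k_{ij}^L\|_{q_{ij}}\|u_j(t)\|_{q_{ij}'}.
$$

Apply Lemma 1 to the first sum and Lemma 2, with $r=q_{ij}'$, to the second. With $R=2+2LM$ we obtain

$$
\beta_i\le\tfrac12R+\tfrac12\max_{j:\,i\to j}\beta_j^{\,d/q_{ij}},
$$

where an empty maximum is $0$. Consequently,

$$
\text{if }\beta_i>R,\text{ then there is an edge }i\to j\text{ with }\beta_i<\beta_j^{\,d/q_{ij}}. \tag{7}
$$

Start at any vertex $i$, and follow edges given by (7) for as long as the current vertex has $\beta>R$. No vertex is visited twice. Indeed, the first repetition would close an interaction cycle $i_1\to\cdots\to i_n\to i_1$, and chaining (7) around it would give

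$$
\beta_{i_1}<\beta_{i_1}^{\,\theta},\qquad\theta=\frac{d^n}{q_{i_1i_2}\cdots q_{i_ni_1}}.
$$

This is impossible, because $\beta_{i_1}\ge1$ and (C) says that $\theta\le1$.

So the walk stops after at most $N-1$ steps, at a vertex with $\beta\le R$. Each exponent in (7) is at most $d$, so $\beta_i\le R^{d^{N-1}}$. Lemma 2 now gives

$$
\|u_i(t)\|_r\le A\,R^{d^N}\qquad(1\le r\le p_i,\quad 0\le t\le T).
$$

Neither $A$ nor $R$ depends on $T$. By Step 1, the theorem is proved. ∎

## 3. Complements

Nothing in this section is needed for the theorem. In [10], mild solutions are identified with classical ones and exponents satisfying (4) are shown to exist. We prove both facts here, so that no part of the comparison rests on that paper.

**Proposition.** *The solution in the theorem satisfies*

$$
u_i\in C^1\big((0,\infty);W^{n,1}\cap W^{n,p_i}\big)\quad\text{for every }n,
$$

*and solves (1) pointwise for $t>0$. Moreover $\int u_i(t)=\int u_{0i}$, and $u_{0i}\ge0$ implies $u_i(t)\ge0$.*

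*Proof.* On taking Fourier transforms in $x$, (3) is equivalent to the ordinary differential equations

$$
\partial_t\widehat{u_i}=-D_i|\xi|^2\widehat{u_i}-\mathrm i\,\xi\cdot\widehat{u_ib_i[u]},\qquad\xi\in\mathbb R^d. \tag{8}
$$

At $\xi=0$ this is conservation of mass. If $u_{0i}\ge0$, Lemma 1 then gives $\int|u_i(t)|\le\int u_{0i}=\int u_i(t)$, so $u_i(t)\ge0$.

For smoothness we use Angenent's parameter trick [1], in the form described by Koch and Lamm [9]. Take $\rho\ge\sup_t\|u(t)\|_X$, and take $\tau$ and $E$ as in Step 1. For $a\in\mathbb R^d$ put $u^a(t,x)=u(t,x+ta)$. Translations are strongly continuous on $X$, so $a\mapsto u^a\in E$ is continuous.

This translation multiplies Fourier transforms by $e^{\mathrm ita\cdot\xi}$ and commutes with convolution. By (8), $u^a$ is therefore a mild solution with data $u_0$ and drifts $b_i[u^a]-a$. In other words $F(a,u^a)=0$, where

$$
F(a,w)=w-Su_0+B(w,w)-\Lambda(a,w),\qquad
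\Lambda(a,w)_i(t)=\int_0^t\nabla\cdot S_i(t-\sigma)\big(a\,w_i(\sigma)\big)\,d\sigma .
$$

The maps $B$ and $\Lambda$ are bounded and bilinear, so $F:\mathbb R^d\times E\to E$ is smooth. The derivative $\partial_wF(0,u)=I+B(u,\cdot)+B(\cdot,u)$ is within $1/2$ of the identity, hence invertible. By the implicit function theorem, $a\mapsto u^a\in E$ is smooth near $0$.

In distributions, $\partial_a^\alpha u^a|_{a=0}=t^{|\alpha|}\partial_x^\alpha u$. Thus $\partial_x^\alpha u\in C((0,\tau];X)$ for every multi-index $\alpha$. The argument applies from any starting time with the same $\tau$, so $\partial_x^\alpha u\in C((0,\infty);X)$.

By (6), $\partial_x^\alpha b_i[u]=b_i[\partial_x^\alpha u]$ lies in $C((0,\infty);L^\infty)$. The right-hand side of (1) is therefore continuous on $(0,\infty)$ with values in $W^{n,1}\cap W^{n,p_i}$, for every $n$. By (8), its integral from $s>0$ to $t$ is $u_i(t)-u_i(s)$. This gives the stated regularity. Finally, Fourier inversion embeds $W^{n+d+1,1}$ in $C_0^n(\mathbb R^d)$, so (1) holds pointwise. ∎

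In particular, $u$ is a classical solution in the sense of [10, Definition 3.5]. Conversely, such a classical solution is mild, as one sees by differentiating $s\mapsto S_i(t-s)u_i(s)$.

**Remark (the refined exponents).** The theorem holds for all exponents satisfying (2), including those that also satisfy (4). To see that the latter exist, give the edge $i\to j$ the weight $q_{ij}/d$. Let $\gamma_i$ be the infimum of the products of weights along finite walks starting at $i$, including the empty walk. By (C), deleting a cycle from a walk does not increase its product. The infimum is therefore attained on one of finitely many paths, and $\gamma_i>0$. Prepending an edge gives $\gamma_i\le(q_{ij}/d)\gamma_j$ whenever $i\to j$. Define $p_i$ by $d(p_i-1)+2=\kappa\gamma_i$. Then (4) holds, and so does (2) once $\kappa$ is large.
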